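\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\partial}
\newcommand{\rref}[1]{(\ref{#1})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\begin{center}
{\Large \bf Global aspects of the bi-Hamiltonian\\ separability condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The bi-Hamiltonian form of the Levi-Civita conditions yields local integrals of motion near the points where a torsionless tensor field defines coordinates. It is shown that, for real-analytic data on a closed configuration space and for any proper Hamiltonian, the same condition is equivalent to Liouville integrability on the whole phase space, with respect to both Poisson brackets. Nothing is assumed about the singularities of the tensor field. Moreover, the flow has polynomial volume growth and zero topological entropy. For smooth Hamiltonians these statements are false.
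\end{abstract}

\section{Introduction}

Separating the Hamilton--Jacobi equation is the oldest general way of integrating a mechanical system, and the test for it goes back to Levi-Civita \cite{LC}. In \cite{P}, reporting on work with Falqui and Magri, Pedroni put this test in intrinsic form. The coordinates are replaced by a torsionless tensor field $L$ that has them as eigenvalues, and separability becomes the vanishing of a 2-form $\om_H$ on a distribution $D_H$.

This criterion is local. It applies where the eigenvalues are distinct and independent and $D_H$ has maximal rank, and it gives integrals of motion near such a point only. These hypotheses already fail somewhere for the Neumann system on the 2-sphere, whose spheroconical coordinates degenerate on three great circles and collide at four points. The later versions of the criterion are local too. They cover abstract bi-Hamiltonian manifolds \cite{FP}, Haantjes tensors \cite{RTT}, and turning points \cite{Mar}.

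Global conclusions have been reached under additional assumptions. One is the stronger equation $\om_H=d\tr L\wedge dH$, which comes with a recursion for the integrals \cite{IMM,CST,P,BFP}. Another is that $H$ be quadratic in the momenta, so that Killing tensors are available \cite{Ben,Kiy,KM}. For instance, Akpan \cite{Akp} has recently proved that orthogonal separation near one point of an analytic pseudo-Riemannian disc gives a quadratic integral on the whole disc. The behaviour of the Liouville foliation across the singularities of $L$ appears, even for quadratic systems, in the problem list \cite[Section 9.2]{BKMp}.

The aim of this paper is to show that in the analytic category neither assumption is needed. If the configuration space is closed and $H$ is proper, the separability condition on one open set forces almost all of the phase space to be fibred by invariant Lagrangian tori. The dimension, the dependence of $H$ on the momenta, and the singularities of $L$ are arbitrary. In this generality we have no formula for the integrals, and we prove directly that almost every leaf of $D_H$ closes up.

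The paper is organized as follows. Section 2 recalls the criterion and states the main theorem. In Section 3 we show that a proper separable Hamiltonian restricts the singularities of $L$. Section 4 attaches $n$ closed curves to almost every leaf, and Section 5 uses them to obtain the tori and the integrals. Section 6 deals with volume growth, entropy, and the topology of the configuration space. Section 7 is devoted to the Neumann system and to two counterexamples, and Section 8 to some remarks.

\section{The global meaning of the separability condition}

Let $\CQ$ be a closed connected real-analytic manifold of dimension $n\ge2$, and let $\pi:M=T^*\CQ\to\CQ$ be the projection. Let $L$ be an analytic tensor field of type $(1,1)$ on $\CQ$ with zero Nijenhuis torsion, and put $\chi_x(\la)=\det(\la I-L_x)$. We suppose that the $n$ nonleading coefficients of $\chi$ have independent differentials at some point, and hence almost everywhere.

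The complete lift $N$ of $L$ is defined by $\om(N\cdot,\cdot)=d(L^i_j\,p_i\,dq^j)$, where $\om=dp_i\wedge dq^i$. It gives $M$ the two Poisson brackets
\[
\{F,G\}=\om(X_F,X_G)\ ,\qquad \{F,G\}'=\om(NX_F,X_G)\ .
\]
Let $H:M\to\R$ be analytic and proper, and let $\Phi^t$ be its flow. We put $\om_H=d(N^*dH)$ and denote by $D_H$ the span of $X_H,NX_H,\dots,N^{n-1}X_H$. The separability condition of \cite{P} is
\begin{equation}\label{sep}
\om_H|_{D_H}=0\ .
\end{equation}

We need two results of Bolsinov, Konyaev and Matveev \cite[Sections 3.2 and 6.1]{BKM}. The first is the splitting theorem: a factorization of $\chi_x$ into coprime real factors gives coordinates near $x$ in which $L$ is a direct sum of torsionless blocks, each depending only on its own group of coordinates. The second says that, on a closed connected manifold, a nonreal eigenvalue of a torsionless tensor field at one point is an eigenvalue at every point. Since our $L$ has no constant eigenvalue, its spectrum is real everywhere.

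We call $x\in\CQ$ {\em regular\/} if the eigenvalues $\la_1,\dots,\la_n$ are distinct and have independent differentials at $x$. They are then local coordinates. We denote by $\mu_i$ their conjugate momenta and write $z_i=(\la_i,\mu_i)$, $z=(z_1,\dots,z_n)$. In these coordinates
\[
X_H=\sum_iX_i\ ,\qquad X_i=H_{\mu_i}\del_{\la_i}-H_{\la_i}\del_{\mu_i}\ ,\qquad NX_i=\la_iX_i\ .
\]
We call $w\in M$ {\em regular\/} if the eigenvalues at $\pi(w)$ are distinct and $X_H\la_i\ne0$ at $w$ for all $i$. Then $\pi(w)$ is regular, and $D_H$ is the Lagrangian space spanned by the $X_i$. The nonregular points of $M$ are the zeros of the analytic function $\mbox{disc}(\chi)\prod_i(X_H\chi)(\la_i)$. This function is not identically zero, because a proper $H$ cannot be constant along a line in a fibre.

\begin{theorem}\label{main}
Under the above hypotheses the following are equivalent.
\begin{enumerate}
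\item[(a)] Condition \rref{sep} holds on some nonempty open subset of $M$.
\item[(b)] The eigenvalues of $L$ are separation variables for $H$ near every regular point.
\item[(c)] An open subset of $M$, whose complement has measure zero, is analytically fibred by Lagrangian tori on which $H$ is constant and whose tangent spaces are $N$-invariant.
\item[(d)] There are functions $H_1=H,H_2,\dots,H_n\in C^\infty(M)$, independent almost everywhere, with $\{H_i,H_j\}=\{H_i,H_j\}'=0$ for all $i,j$.
\end{enumerate}
In particular, (a) implies that almost every motion is quasi-periodic.
\end{theorem}

By analyticity, (a) means that \rref{sep} holds everywhere. Thus the equivalence of (a) and (b) is the theorem of \cite{P}. If (d) holds, the $X_{H_i}$ span almost everywhere an integrable Lagrangian distribution, which is $N$-invariant because the second brackets vanish. So it coincides with $D_H$ on an open set. Since $N^*dH$ annihilates this integrable distribution, so does $\om_H$, and (a) follows. The new implications are (a)$\Rightarrow$(c)$\Rightarrow$(d), and we assume (a) until the end of Section 6.

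Over the regular points of $\CQ$, condition \rref{sep} amounts to the Levi-Civita equations
\begin{equation}\label{lc}
H_{\mu_i}H_{\mu_j}H_{\la_i\la_j}-H_{\mu_i}H_{\la_j}H_{\la_i\mu_j}
-H_{\la_i}H_{\mu_j}H_{\mu_i\la_j}+H_{\la_i}H_{\la_j}H_{\mu_i\mu_j}=0
\end{equation}
for $i\ne j$. Near a regular point of $M$ with eigenvalues $b_1,\dots,b_n$, they say that $D_H$ is integrable and that its leaves are products of curves:
\begin{equation}\label{plaque}
\mu_i=f_i(\la_i,c)\ ,\qquad f_i(b_i,c)=c_i\ ,\qquad i=1,\dots,n\ .
\end{equation}
Here $c\in\R^n$ labels the leaves, and $H$ takes a constant value $E(c)$ on each of them.

We also use the following remark. Along an analytic path in $M$, the eigenvalues can be chosen analytic in the parameter, because they are real \cite{Rel}. If the path contains a regular point, the corresponding momenta are meromorphic. Indeed, write the covector as $\sum_{k=1}^n\tau_k\,d(\tr L^k)/k$. The $\tau_k$ are meromorphic by Cramer's rule, and $\mu_i=\sum_k\tau_k\la_i^{k-1}$.

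Norms and volumes refer to fixed analytic embeddings in Euclidean spaces. Unless otherwise stated, ``definable'' refers to the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets \cite{DM}. Recall that a definable subset of $\R$ of measure zero is finite.

\section{The singularities of the tensor field}

A {\em diagonal chart\/} is an analytic chart in which $L=\diag(\la_1(q_1),\dots,\la_n(q_n))$. Such a chart exists near every point with simple spectrum. Since these points are dense, diagonal charts are locally unique up to permutations and reparametrizations of the single coordinates.

\begin{lemma}\label{finite}
There is a finite set $K\subset\R$ such that:
\begin{enumerate}
\item[(i)] in every diagonal chart, the critical values of the $\la_i(q_i)$ belong to $K$;
\item[(ii)] every point where $L$ has at least $n-1$ distinct eigenvalues outside $K$ lies in a diagonal chart.
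\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_1$ be the set of critical values of the simple eigenvalues. It is definable and has measure zero by Sard's theorem, so it is finite. It satisfies (i), because $\la_i$ can be made simple by moving the other coordinates.

Now let $a$ be an eigenvalue of multiplicity exactly two at some point. Let $\tau$ and $\delta\ge0$ be the trace and the discriminant of the corresponding $2\times2$ block. We call the collision {\em ordinary\/} if $\delta=y^2$ with $d\tau\wedge dy\neq0$. In this case the eigenvalues $(\tau\pm y)/2$ are coordinates that diagonalize the block. Let $K_2$ be the set of values $a$ of the collisions that are not ordinary. Then $K=K_1\cup K_2$ satisfies (ii).

By the Morse lemma with parameters, a collision is ordinary if and only if the Hessian of $\delta$ has rank one, $d\tau$ does not vanish on its kernel, and $\{\delta=0\}$ has codimension one at the point. Hence $K_2$ is definable, and it is enough to show that it is countable.

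We can work in one of countably many splitting charts. In the plane of the block, away from a countable set, the zeros of $\delta$ form analytic curves $y=0$ near which $\delta=y^{2k}$. The critical values of $\tau$ on these curves are countable. At the remaining points the block has coordinates $(x,y)$ such that
\[
\la_1=x\ ,\qquad \la_2=x+y^k\ .
\]
We have to exclude $k\ge2$.

Suppose that $k\ge2$. Fix all the other coordinates and momenta, with the complementary block at a regular point. The momenta conjugate to $(x,y)$ are $\xi=\mu_1+\mu_2$ and $\eta=ky^{k-1}\mu_2$. With $\epsilon=ky^k$ and $R=y\del_y+(k-1)\eta\del_\eta$ we have $R\epsilon=k\epsilon$ and
\[
\del_{\la_1}=\del_x-\epsilon^{-1}R\ ,\quad \del_{\la_2}=\epsilon^{-1}R\ ,\quad
\del_{\mu_1}=\del_\xi\ ,\quad \del_{\mu_2}=\del_\xi+ky^{k-1}\del_\eta\ .
\]
Multiplying \rref{lc} by $-\epsilon^2$ and letting $y\to0$, we find that on $y=0$
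\[
H_\xi^2\,(R^2H-kRH)-2H_\xi\,(RH)(RH_\xi)+(RH)^2H_{\xi\xi}=0\ .
\]
For $\eta>0$ put $u=\eta^{k/(k-1)}$. On $y=0$ we have $R=ku\del_u$ and $R^2-kR=k^2u^2\del_u^2$, so that
\[
H_\xi^2H_{uu}-2H_\xi H_uH_{\xi u}+H_u^2H_{\xi\xi}=0\ .
\]
Thus the regular level curves of $H$ in the half-plane $u>0$ have zero curvature. Each of their components is then the whole intersection of a line with the half-plane, and is unbounded. Since $H$ is proper, it is not constant there and has a nonempty regular level, which must be bounded. This is a contradiction.
\end{proof}

We call $x\in\CQ$ {\em generic\/} if its eigenvalues $b_1,\dots,b_n$ are distinct and lie outside $K$. Such a point is regular. Fix $i$ and consider the compact set
\[
\{x'\in\CQ:\ \chi_{x'}(b_j)=0\ \mbox{ for all } j\ne i\}\ .
\]
By Lemma \ref{finite} each of its points lies in a diagonal chart, where the set is a coordinate line or a pair of crossing coordinate lines. Following the line through $x$ we obtain an immersed analytic circle $C_i$. Let $q$ be an angular coordinate on it. The remaining eigenvalue is a nonconstant analytic function $\la_i(q)$ with critical values in $K$.

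By their uniqueness, the diagonal charts along $C_i$ glue to an analytic local diffeomorphism
\[
C_i\times\prod_{j\ne i}(b_j-\varepsilon,b_j+\varepsilon)\longrightarrow\CQ\ ,
\]
in which the transverse coordinates are the eigenvalues $\la_j$. We call it the $i$-th {\em tube\/} through $x$. In the tube, $H$ becomes an analytic function $h_i(q,p\,;(z_j)_{j\ne i})$. It is proper in $(q,p)\in T^*C_i$, locally uniformly in the $z_j$, and we have $\mu_i=p/\la_i'(q)$.

The next lemma controls collisions of any multiplicity outside $K$.

\begin{lemma}\label{bound}
Let $I\subset\R\setminus K$ be compact. Then $d\la_i$ and $\del/\del\la_i$ are uniformly bounded on the set of regular points of $\CQ$ where $\la_i\in I$.
\end{lemma}
\begin{proof}
The ordered roots of a monic polynomial with smooth coefficients and real roots are locally Lipschitz \cite{Bro}. This bounds $d\la_i$. By compactness, it remains to bound $\del/\del\la_i$ near a point $x_0$, for $\la_i$ close to an eigenvalue $a\notin K$ of $L_{x_0}$. Let $J$ be a compact interval centred at $a$ that contains no point of $K$ and no other eigenvalue of $L_{x_0}$.

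Every line $\R v\subset T_{x_0}\CQ$ contains a nonzero velocity $\del H/\del p$. To see this, maximize $\langle p,v\rangle$ on a nonempty regular level of $H|_{T^*_{x_0}\CQ}$. Now consider the nonzero analytic function $\mbox{disc}(\chi)\prod\chi(a')$ on $\CQ$, where $a'$ runs over the eigenvalues of $L_{x_0}$. Choose $w_0\in T^*_{x_0}\CQ$ whose velocity is not a zero of the lowest nonzero Taylor term of this function at $x_0$. Along the trajectory of $w_0$, no two eigenvalues coincide identically and none is constant. Hence, for small $t_1>0$, the point $w_1=\Phi^{t_1}w_0$ is regular and lies over a generic point.

Take $t_1$ and a relatively compact neighbourhood $V$ of $w_0$ so small that no eigenvalue reaches the ends of $J$ along $\Phi^tw$, for $w\in V$ and $0\le t\le t_1$. Shrink $V$ so that $\Phi^{t_1}V$ is a small neighbourhood of $w_1$. Suppose that $\la_i(w_1)\in J$. Since $J\cap K=\emptyset$, in the $i$-th tube through $\pi(w_1)$ we can use $z_i\in J\times\R$ as a coordinate. Let $w\in V$ lie over a regular point, put $w'=\Phi^{t_1}w$, and let $z_i(t)$ be the continuation of $z_i$ along the trajectory. The product structure \rref{plaque} gives
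\[
h_i\big(z_i(t)\,;(z_j(w'))_{j\ne i}\big)=H(w)
\]
for $t$ near $t_1$. By properness, this equation bounds $|\mu_i(t)|$ by a constant independent of $w$. Therefore the meromorphic function $\mu_i(t)$ meets no pole as $t$ decreases to $0$, and the equation persists on $[0,t_1]$.

It follows that $\langle w,\del/\del\la_i\rangle=\mu_i(w)$ is uniformly bounded for $w\in V$ and $\la_i\in J$. Since $V$ contains a ball of fixed radius in every fibre near $x_0$, the vector $\del/\del\la_i$ is bounded.
\end{proof}

We can now show that on almost every leaf the eigenvalues move with distinct nonzero velocities at any prescribed position, even if they collide there. We write $\del_c$ for the gradient in $c$.

\begin{lemma}\label{speed}
Let $I_1,\dots,I_n$ be bounded open intervals with closures disjoint from $K$, and let $B'\subset\R^n$ be a ball. Let $f_i$ and $E$ be analytic on $I_i\times B'$ and on $B'$. Suppose that there is a regular point $x\in\CQ$, with $\la_i(x)\in I_i$, near which
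\begin{equation}\label{hj}
H\big(\la_1,f_1(\la_1,c),\dots,\la_n,f_n(\la_n,c)\big)=E(c)\ ,
\end{equation}
and that the vectors $\del_cf_i(\la_i(x),c)$ are independent for some $c$. Then, for every $\la\in I_1\times\dots\times I_n$ and for almost every $c\in B'$, the linear system
\begin{equation}\label{lin}
\sum_i\rho_i\,\del_cf_i(\la_i,c)=\del_cE(c)
\end{equation}
has a unique solution $\rho$, and its entries are nonzero and pairwise distinct.
\end{lemma}
\begin{proof}
Let $\la'\in\prod I_i$ have entries distinct from each other and from the eigenvalues at $x$. Moving along tubes, we can change the eigenvalues one at a time and reach a generic point $x'$ with eigenvalues $\la'$. By analytic continuation in each tube, \rref{hj} holds near $x'$.

Let $\la'\to\la$. Along a subsequence, $x'$ tends to a point $x_\infty$ and, by Lemma \ref{bound}, the covectors $d\la_i$ tend to a basis $\beta_1,\dots,\beta_n$ of $T^*_{x_\infty}\CQ$. The function $h(\mu)=H(\sum_i\mu_i\beta_i)$ is analytic and proper on $\R^n$, and
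\[
h\big(f_1(\la_1,c),\dots,f_n(\la_n,c)\big)=E(c)\ .
\]
Hence \rref{lin} always has the solution $\rho_i=h_{\mu_i}$.

Suppose that, for the given $\la$, the determinant of \rref{lin} is not identically zero in $c$. Then the values of $(f_1,\dots,f_n)$ cover an open set. An identity $\rho_i\equiv0$ or $\rho_i\equiv\rho_j$ in $c$ would make $h$ constant along lines, which is impossible. So the conclusion holds for this $\la$, and in particular for $\la=\la(x)$.

Finally, suppose that the conclusion holds for $\la$, and let $\tilde\la$ differ from $\la$ only in the $i$-th entry. If the determinant at $\tilde\la$ vanished identically, then for almost every $c$ the vector $\del_cf_i(\tilde\la_i,c)$ would be a combination of the $\del_cf_j(\la_j,c)$ with $j\ne i$. The system at $\tilde\la$ is solvable, so $\del_cE$ would be such a combination too. This contradicts $\rho_i\ne0$ at $\la$. Thus the conclusion holds for $\tilde\la$, and in $n$ steps for all points of the box.
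\end{proof}

\section{The separation curves}

We first extend the foliation beyond the regular points. Call a local analytic vector field on $M$ {\em admissible\/} if it is tangent to $D_H$ at the regular points. Put $\Xi=X_H\wedge NX_H\wedge\dots\wedge N^{n-1}X_H$. The flow of an admissible field maps $\Xi$ to a multivector proportional to $\Xi$. Indeed, this is an analytic condition on the time and on the initial point, and it holds for small times near regular points because $D_H$ is integrable there.

Let $U$ be the open set of points that can be taken to regular points by finite compositions of such flows. By transport, $D_H$ extends to an analytic, integrable, $N$-invariant Lagrangian distribution on $U$. The extension is well defined because regular points are dense. From now on a {\em leaf\/} is a leaf of this foliation of $U$. Admissible flows preserve $U$ and each leaf. Every leaf contains regular points, and by analyticity they are dense and of full measure in it.

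Let $w^0$ be a regular point over a generic point $x^0$ with eigenvalues $b_1,\dots,b_n$. In the cylinder $T^*C_i$ consider the component through $w^0$ of the level set
\[
h_i\big(q,p\,;(z_j(w^0))_{j\ne i}\big)=H(w^0)\ .
\]
We call $w^0$ {\em good\/} if, for every $i$, this component contains no critical point of $h_i$, and if $p\ne0$ and $\del_ph_i\ne0$ at those of its points where $\la_i'(q)=0$. For fixed $(z_j)_{j\ne i}$ these requirements exclude countably many values of the energy. By Fubini's theorem, almost every point of $M$ is good.

Fix a good point. For $c$ in a small ball $B$ around $\mu(w^0)$, let $\La_c$ be the leaf containing the piece \rref{plaque}. The equations
\begin{equation}\label{circ}
h_i\big(q,p\,;(b_j,c_j)_{j\ne i}\big)=E(c)
\end{equation}
define an analytic family of circles in $T^*C_i$, which still satisfy the above requirements. We parametrize them analytically by $s\in\R/\mathbb Z$, with $s=0$ at the point $z_i=(b_i,c_i)$. The $i$-th {\em separation curve\/} is
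\[
Z_i(s,c)=\big(\ell_i(s,c),m_i(s,c)\big)\ ,\qquad \ell_i=\la_i(q)\ ,\quad m_i=p/\la_i'(q)\ .
\]
Near $s=0$ it is the graph of $f_i(\cdot,c)$. The function $\ell_i(\cdot,c)$ is analytic and nonconstant, so it has finite fibres, while $m_i(\cdot,c)$ has poles only over $K$. For $s=(s_1,\dots,s_n)$ we put $Z(s,c)=(Z_1(s_1,c),\dots,Z_n(s_n,c))$ wherever this is finite.

The role of the $i$-th row of a St\"ackel matrix is played by the vector
\[
S_i(s,c)=\del_sq\;\del_cp-\del_sp\;\del_cq\ ,
\]
which is analytic on the whole circle. Where $\del_s\ell_i\ne0$, the separation curve is locally a graph $\mu=f_i(\la,c)$, which we call a {\em branch}. On a branch
\begin{equation}\label{row}
S_i\,ds=\del_cf_i\,d\la\ .
\end{equation}

\begin{lemma}\label{lift}
Let $\gamma$ be an analytic path in $M$ with $\gamma(0)$ regular. Suppose that $z_i(\gamma(t))=Z_i(s_i(t),c)$ for small $t$, with $s_i$ analytic. Then $s_i$ continues analytically along the whole path, and the identity persists for the continuation $(\la_i(t),\mu_i(t))$ of $z_i$.
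\end{lemma}
\begin{proof}
Suppose that $s_i$ is nonconstant and has been continued to $[0,t_*)$. Since $\la_i(t)$ converges and $\ell_i$ has finite fibres, $s_i(t)$ tends to some $s_*$. If $\la_i'(q)\ne0$ at $s_*$, then $\ell_i$ or $m_i$ is a local coordinate on the circle. Otherwise let $\la_i(q)-a$ vanish to order $k\ge2$ at the corresponding point $q_*$. Then
\[
(\ell_i-a)\,m_i=p\,(q-q_*)\big(1/k+O(q-q_*)\big)
\]
is a local coordinate, since $p\ne0$ and $\del_ph_i\ne0$. In both cases the value of the coordinate at $s_i(t)$ is a polynomial in $\la_i(t)$ and $\mu_i(t)$. It is meromorphic at $t_*$ and bounded as $t\to t_*$, hence analytic. So $s_i$ continues past $t_*$. Negative times are treated in the same way.
\end{proof}

We say that a regular point $w$ is {\em matched\/} with $(s,c)$ if, for some numbering of its eigenvalues, the following hold: $z(w)=Z(s,c)$, the map $Z$ is a local diffeomorphism at $(s,c)$, and $H\circ Z=E$ near $(s,c)$. Here $H$ is written in the coordinates $z$ around $w$. The good point $w^0$ is matched with $(0,\mu(w^0))$.

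Near a matched point $(s,c)$ are coordinates, the submanifolds $c=\mbox{const}$ are Lagrangian, and $\om=\sum_{i,k}S_{ik}\,dc_k\wedge ds_i$ up to terms in $dc_k\wedge dc_l$. Hamilton's equations therefore read $\dot c=0$ and
\begin{equation}\label{abel}
\sum_i\dot s_i\,S_i(s_i,c)=\del_cE(c)\ .
\end{equation}
By Lemma \ref{lift} and analyticity, \rref{abel} holds for all times along the trajectory of a matched point, whatever singularities of $L$ it crosses.

\begin{lemma}\label{match}
(i) For every $c\in B$ and every regular $w\in\La_c$, we have $z(w)=Z(s,c)$ for some $s$ and some numbering of the eigenvalues.

(ii) For almost every $c\in B$, almost every $w\in\La_c$ is matched with some $(s,c)$.
\end{lemma}
\begin{proof}
For (i), join the point $(x^0,c)$ to $w$ by an analytic path in the connected analytic manifold $\La_c$, and apply Lemma \ref{lift}.

For (ii), transport the label $c$ along chains of charts in a countable foliated atlas. This gives countably many analytic submersions $c_V:V\to B$, defined on small open sets of regular points, whose fibres are open subsets of the corresponding $\La_c$. Every pair $(w,c)$ with $w\in\La_c$ regular is of the form $(w,c_V(w))$.

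Fix $V$. By (i), every $w\in V$ satisfies $z(w)=Z(s,c_V(w))$ for one of the $n!$ numberings. By Sard's theorem, for almost every $w$ the point $(s,c_V(w))$ is not critical for $Z$. It is then given by one of countably many analytic local inverses $(s^\nu,c^\nu)$ of $Z$. On each component of its domain, the analytic equation $c^\nu(z(w))=c_V(w)$ holds either identically or on a null set. Hence, for almost every $w$, it holds identically near $w$ for some $\nu$. Since $H=E\circ c_V$, such a $w$ is matched. Fubini's theorem ends the proof.
\end{proof}

\section{Invariant tori and integrals of motion}

We now complete the proof of Theorem \ref{main}, keeping the good point and the notation of Section 4.

1. {\em The choice of the leaf.} Consider all the data $(I_i,B',f_i)$ that satisfy the hypotheses of Lemma \ref{speed}, where the $I_i$ have rational ends, $B'\subset B$ has rational centre and radius, and $f_i$ is a branch of the $i$-th separation curve. There are countably many of them. For each of them and each rational $\la\in\prod I_i$, the lemma excludes a null subset of $B'$. We fix $c\in B$ outside all these null sets and such that Lemma \ref{match}(ii) holds, and we put $\La=\La_c$. The closure $\overline\La$ in $M$ is compact because $H$ is proper. Let $K_c$ be the finite set formed by $K$ and by the critical values of the $\ell_i(\cdot,c)$.

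\smallskip
2. {\em The closure of $\La$ is contained in $U$.} Suppose that $Y=\overline\La\setminus U$ is not empty. This set is preserved by admissible flows. Consider the points of $Y$ where the number of distinct eigenvalues takes its maximum $d$ on $Y$. Near such a point the splitting theorem gives $L=L_1\oplus\dots\oplus L_d$. Let $\nu_\al$ be the mean of the eigenvalues of $L_\al$, which is an analytic function. Among these points choose $w$ for which the number $r$ of indices with $X_H\nu_\al\ne0$ is maximal, and let these indices be $1,\dots,r$.

By the two maximality properties, the following hold on $Y$ near $w$: each $L_\al$ has the single eigenvalue $\nu_\al$, and $X_H\nu_\al=0$ for $\al>r$. Moreover $r<n$, since otherwise $w$ would be regular.

Near $w$ the phase space is the product of the cotangent bundles of the blocks. The components $X^{(\al)}$ of $X_H$ along the factors are admissible, because at regular points they are sums of some of the $X_i$. They satisfy $X^{(\al)}\nu_\beta=\delta_{\al\beta}X_H\nu_\al$. Moving $w$ slightly along their flows, we can therefore assume that $\nu_1(w),\dots,\nu_r(w)$ are rational and lie outside $K_c$.

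Choose points $w_k\in\La$ tending to $w$, matched with $(s^k,c)$, and with eigenvalues outside $K_c$. Passing to a subsequence, $s^k\to s$. Define $\al(i)$ by $\ell_i(s_i,c)=\nu_{\al(i)}(w)$. Let $s^k(t)$ be the lift of the trajectory of $w_k$ given by Lemma \ref{lift}. Since $\Phi^tw\in Y$, we have
\[
\ell_i(s_i^k(t),c)\longrightarrow\nu_{\al(i)}(\Phi^tw)
\]
uniformly for small $|t|$. If $\al(i)>r$ the limit is constant, so $s_i^k(t)\to s_i$ uniformly, the fibres of $\ell_i$ being finite. If $\al(i)\le r$, then $s_i^k(t)$ stays on the branch $f_i$ through $s_i$.

We integrate \rref{abel} from $0$ to $t$ and let $k\to\infty$. The vectors $S_i$ are bounded, so the terms with $\al(i)>r$ disappear, and \rref{row} gives
\[
\sum_{\al(i)\le r}\int_{\nu_{\al(i)}(w)}^{\nu_{\al(i)}(\Phi^tw)}\del_cf_i(\la,c)\,d\la=t\,\del_cE(c)\ .
\]
Differentiating at $t=0$,
\begin{equation}\label{res}
\sum_{\al(i)\le r}(X_H\nu_{\al(i)})(w)\;\del_cf_i(\nu_{\al(i)}(w),c)=\del_cE(c)\ .
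\end{equation}

Now fix a large $k$. If $\al(i)\le r$, let $I_i$ be a small interval with rational ends containing both $\la_i(w_k)$ and $\la_i^*:=\nu_{\al(i)}(w)$. If $\al(i)>r$, let $f_i$ be the branch through $s_i^k$, let $I_i$ be a small interval with rational ends around $\la_i(w_k)$, and let $\la_i^*$ be any rational point of it. Since $w_k$ is matched, these data satisfy the hypotheses of Lemma \ref{speed} with $x=\pi(w_k)$ and a small rational ball $B'\ni c$.

By \rref{res}, the system \rref{lin} at the rational point $\la^*$ has the solution $\rho_i=(X_H\nu_{\al(i)})(w)$. As $r<n$, either an entry of $\rho$ vanishes or two entries coincide. This contradicts the choice of $c$. Hence $\overline\La\subset U$.

\smallskip
3. {\em The leaf $\La$ is compact.} The set $\overline\La$ is now a union of leaves. Any of them contains a regular point $w$ with eigenvalues outside $K_c$. Over a small interval around $\la_i(w)$, the union of the $n$ separation curves consists of finitely many analytic graphs. In a box around $w$ the local leaves are products of analytic graphs. By Lemma \ref{match}(i), those that belong to $\La$ are products of graphs from these finite lists. So $\La$ meets the box in finitely many local leaves, and $w\in\La$. Thus $\overline\La=\La$, and $\La$ is a compact embedded submanifold.

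\smallskip
4. {\em The tori.} The holonomy maps from the transversal $B$ to itself are represented by countably many analytic maps with connected domains. Each of them is the identity or has a null set of fixed points. Hence, for almost every $c\in B$, the leaf $\La_c$ is compact and has trivial holonomy.

Let $M_0$ be the union of all the leaves with these two properties. By Reeb's stability theorem, $M_0$ is open and the foliation is a locally trivial fibration on it. Its fibres are compact, connected and Lagrangian. By the Liouville--Arnold theorem they are tori, on which the flow of $H$ is linear. We have shown that $M_0$ has full measure near every good point. Since almost every point is good, (c) follows.

\smallskip
5. {\em The integrals.} To pass from (c) to (d) we use the familiar device of flat functions (see \cite{BT,BJ}). Discard the null set of tori on which $dH=0$. By Vitali's theorem, almost all of the base of the fibration is covered by countably many disjoint coordinate balls $|y|\le1$, in each of which $y_1$ is an affine function of $H$. On the $\nu$-th ball put
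\[
H_k=\varepsilon_\nu\,y_k\exp\big(-1/(1-|y|^2)\big)\ ,\qquad k=2,\dots,n\ ,
\]
and put $H_k=0$ on the rest of $M$. Each ball contributes a smooth function on $M$ with compact support. So the $H_k$ are smooth if the numbers $\varepsilon_\nu>0$ decrease fast enough.

In each open ball the Jacobian of $(H,H_2,\dots,H_n)$ is analytic in $y$ and nonzero at $y=0$. Thus the functions are independent almost everywhere. Over the balls their Hamiltonian fields are tangent to the tori, which are Lagrangian and $N$-invariant. Both brackets therefore vanish on a dense set, and hence everywhere. This proves (d) and Theorem \ref{main}.

\section{The growth of the flow}

Smooth integrability does not exclude chaos on the complement of the tori \cite{BT}. A complete set of global analytic integrals does exclude it, as has recently been proved \cite{CJ,LLZ}, but Theorem \ref{main} does not supply such integrals. We use equation \rref{abel} instead. The use of o-minimal geometry in these questions goes back to Taimanov \cite{Tai}; see also \cite{CJ}.

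\begin{theorem}\label{growth}
Suppose that the conditions of Theorem \ref{main} hold. For every $e$, the volume of the graph of $\Phi^T$ over $\{|H|\le e\}$ is $O(T^n)$ as $T\to\infty$, and the flow on $\{|H|\le e\}$ has zero topological entropy.
\end{theorem}
\begin{proof}
Since $M$ is connected at infinity, we can assume that $H$ is bounded below. We work on $M_e=\{H\le e\}$, where $e$ is a large regular value. Two known facts are needed. Parametric integrals of globally subanalytic functions, set equal to zero when they diverge, are definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{CLR}. In an o-minimal structure, the members of a definable family of subsets of a fixed ball that have dimension at most $d$ have uniformly bounded $d$-dimensional volume \cite{YC}.

For a regular $w\in M_e$, with increasing eigenvalues, let $\Gamma_i(w)$ be the set of regular points $w'$ such that $H(w')=H(w)$ and the pairs $(\la,\mu)$ of $w'$ include the $z_j(w)$ for $j\ne i$. We give the index $i$ to the remaining pair. Then $\Gamma_i(w)$ is an analytic curve on which $\la_i$ is a local coordinate. Its components are arcs, which are bounded in number and can be listed definably in $w$. On $\Gamma_i(w)$ consider the definable vector $\psi_i$ with components
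\[
\psi_{ik}=\frac{H_{\mu_k}(w)-(1-\delta_{ik})H_{\mu_k}(w')}{H_{\mu_i}(w')}\ .
\]
Cut each arc at the midpoint of its range of $\la_i$. Let $P_{ij}(w)$ be the integrals of $\psi_i\,d\la_i$ over the half-arcs, and let $A_i(w,w')$ be its integral from the midpoint of the arc containing $w'$ to $w'$.

For real parameters $T$ and $\kappa=(\kappa_{ij})$, consider the equation
\begin{equation}\label{inv}
\sum_i\Big(A_i(w,w_i')-A_i(w,w)+\sum_j\kappa_{ij}P_{ij}(w)\Big)=T\,\del_\mu H(w)\ .
\end{equation}
Let $G(T,\kappa)$ be the set of pairs $(w,w'')$ of regular points of $M_e$ with the following property: there are $w_i'\in\Gamma_i(w)$ satisfying \rref{inv}, the vectors $\psi_i$ at these points are independent, and the pairs $(\la,\mu)$ of $w''$ are the $z_i(w'_i)$. These sets form a family definable in $\R_{\rm an,exp}$. For fixed $w$ the solutions $(w_i')$ are isolated, by the inverse function theorem, and each gives a discrete set of points $w''$. So $\dim G(T,\kappa)\le2n$, and the $2n$-dimensional volumes of these sets have a common bound.

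Now let $w$ be good, and take it as the point $w^0$ of Section 4. Up to finitely many points, its $i$-th circle is a union of arcs of $\Gamma_i(w)$. Differentiating \rref{circ} shows that $S_i\,ds=\psi_i\,d\la_i$ on them. Let $s(t)$ be the lift of the trajectory of $w$, and let $w_i'$ be the point of the $i$-th circle with parameter $s_i(T)$. By analyticity in $T$, for all but countably many $T$ the points $\Phi^Tw$ and $w_i'$ are regular and the $\psi_i$ are independent. Integrating \rref{abel}, we then obtain $(w,\Phi^Tw)\in G(T,\kappa)$ with
\[
\kappa_{ij}=k_i\,\epsilon_{ij}+\epsilon'_{ij}\ ,\qquad \epsilon_{ij},\epsilon'_{ij}\in\{0,\pm1\}\ ,
\]
where the integer $k_i$ counts the turns made by $s_i$ in the time $T$.

At each turn $\la_i(t)$ takes its initial value $b_i$. The function $t\mapsto\chi_{\pi(\Phi^tw)}(b_i)$ is not identically zero, because $w$ is regular. Its restrictions to intervals of length one belong to a single definable family, so they have a uniformly bounded number of zeros. Hence $|k_i|\le C(1+T)$, with $C$ independent of $w$.

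By Fubini's theorem, for almost every $T$ the graph of $\Phi^T$ is covered, up to a null set, by $O(T^n)$ sets $G(T,\kappa)$. This proves the volume estimate for almost every $T$, and by continuity for all $T$.

For the entropy, let the flow act trivially on $u$ in the closed manifold $\{(w,u)\in M\times\R:H(w)+u^2=e\}$. The same argument, applied to the sets $\{(w,u,w'',u):(w,w'')\in G(T,\kappa)\}$ in the square of this manifold, bounds the volume of the new graph by $O(T^n)$. This volume dominates the integral of the norm of $D\Phi^T$ on the exterior algebra. The topological entropy of a smooth diffeomorphism of a closed manifold is at most the exponential growth rate of that integral \cite{Prz}. So the entropy vanishes, and the same holds for the factor $M_e$.
\end{proof}

The exponent $n$ is attained on the flat torus, with $H=|p|^2/2$ and $L=\diag(\cos q_1,\dots,\cos q_n)$. The theorem also gives obstructions to separability.

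\begin{corollary}
Suppose in addition that $H$ is superlinear and has positive definite Hessian on the fibres. Then $\pi_1(\CQ)$ has polynomial growth of degree at most $n$. If $\CQ$ is simply connected, it is rationally elliptic.
\end{corollary}
\begin{proof}
Consider a homotopy class of paths from $x$ to $y$ containing a path of length at most $T$. By Tonelli's theorem it contains a trajectory of duration $T$ that minimizes the action. This action is $O(T)$, so the speed is bounded at some instant, and the energy is bounded independently of $T$. The area formula for the projection of the graph of $\Phi^T$ to $\CQ\times\CQ$ then shows that the average number of such classes is $O(T^n)$. For every $(x,y)$ this number is at least that of the elements of $\pi_1(\CQ)$ of length at most $T-2\,\mbox{diam}\,\CQ$. This proves the first statement.

On a high energy level, which is fibrewise starshaped, the flow is a time change of a Reeb flow. If $\CQ$ is rationally hyperbolic, every such flow has positive entropy \cite{MS}, contrary to Theorem \ref{growth}.
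\end{proof}

\section{The Neumann system and two counterexamples}

On the sphere $S^n\subset\R^{n+1}$, let $L$ be the analytic tensor field of \cite{P,BFP}, for which
\[
\chi(\la)=a(\la)\sum_j\frac{x_j^2}{\la-a_j}\ ,\qquad a(\la)=\prod_j(\la-a_j)\ ,\qquad a_1<\dots<a_{n+1}\ .
\]
One can take $K=\{a_1,\dots,a_{n+1}\}$, and the $C_i$ are the coordinate curves of the spheroconical system. The Neumann Hamiltonian is proper, and its separation curves lie on the hyperelliptic curves
\[
-2a(\la)\mu^2-\tfrac12\la^n=E_1\la^{n-1}+\dots+E_n\ .
\]
The poles of $\mu$ over $K$ are the ones crossed in Lemma \ref{lift}. In \cite{P,BFP} the global integrals are obtained from the stronger equation $\om_H=d\tr L\wedge dH$ and from the simple connectedness of $T^*S^n$. Theorems \ref{main} and \ref{growth} show that every proper analytic solution $H$ of the weaker equation \rref{sep} is globally integrable and has zero entropy.

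\smallskip
We next show that {\em the analyticity of $H$ cannot be dropped}, even if $L$ is analytic with simple spectrum. Let $\CQ=T^2$ and $L=\diag(\cos q_1,3+\cos q_2)$. On the annulus $A=\{|p_1|<1\}\subset T^*S^1$ put $g=\exp(-1/(1-p_1^2))$. Let $\cal G$ be the group generated by the flows of the functions $g\circ\psi$, where $\psi$ runs over the compactly supported Hamiltonian diffeomorphisms of $A$. The group $\cal G$ is normalized by every such $\psi$. It contains the commutators of $\psi$ with the flow of $g$, which have compact support and zero Calabi invariant, and are not all trivial. The kernel of the Calabi homomorphism is simple \cite{Ban}, so it is contained in $\cal G$.

Katok \cite{Kat} constructed a smooth area-preserving Bernoulli diffeomorphism of a disc, with positive entropy and infinitely tangent to the identity at the boundary. Place it on a disc in $A$, and cancel its Calabi invariant by a twist supported in another disc. The result belongs to $\cal G$. Thus it is the product of the time-one maps of functions $g_j=t_j\,g\circ\psi_j$, with $t_j\ne0$ and $j=1,\dots,m$, which we extend by zero outside $A$.

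Divide the $q_2$-circle into $m$ consecutive arcs. Let $\beta_j$ be smooth, positive inside the $j$-th arc, zero elsewhere, and with integral one. Put
\[
H=u(p_1)+v(p_2)+\sum_j\beta_j(q_2)\,g_j(q_1,p_1)\ .
\]
Here $u$ and $v$ are smooth and tend to $+\infty$ at both ends. We require $u=0$ on $[-1,1]$ and $u'\ne0$ elsewhere. The function $v$ has one critical point, and $v(p_2)=p_2$ for $|p_2|\le2+\max|\sum_j\beta_jg_j|$.

Then $H$ is smooth and proper, and $D_H$ has rank two almost everywhere. Near every point of a dense open set, $H$ has the form $F(f(q_1,p_1),q_2,p_2)$, which satisfies the Levi-Civita equation. So \rref{sep} holds everywhere. On the other hand, each level with $|H|<1$ contains an invariant region where $\dot q_2=1$ and the return map to $q_2=0$ is Katok's. Hence the flow has positive entropy, and every smooth integral is a function of $H$ on an open set. Statements (c) and (d) of Theorem \ref{main} fail, and so does Theorem \ref{growth}.

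\smallskip
Finally, {\em Theorem \ref{growth} fails for constant eigenvalues}. The analytic Hamiltonian $\frac12(p_z^2+e^{2z}p_x^2+e^{-2z}p_y^2)$ on a compact quotient of the group Sol has positive entropy \cite{BT}. The tensor field $L=\diag(1,2,3)$ in the coordinates $(x,y,z)$ descends to the quotient, and \rref{sep} holds because $x$ and $y$ are cyclic.

\section{Concluding remarks}

1. The hypothesis of Theorem \ref{main} is an identity that can be checked in one chart, without computing the eigenvalues. The assumption of \cite{P} on the rank of $D_H$ is not needed, since it holds almost everywhere by properness. We do need $L$ to be defined on the whole of $\CQ$.
\par\noindent
2. Kruglikov and Matveev \cite{KM} proved that the entropy vanishes for Riemannian metrics with a strictly nonproportional geodesically equivalent partner, that is, for geodesic flows obeying the stronger equation. Theorem \ref{growth} covers potentials, magnetic terms, nonorthogonal coordinates and nonquadratic Hamiltonians. It does not contain their result, which allows smooth metrics and constant eigenvalues.
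\par\noindent
3. The fibration in Theorem \ref{main} is analytic, but the global integrals that we construct are only smooth. We do not know whether they can always be chosen analytic.

\end{document}
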